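\documentclass[10pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\qa}{\quad\text{and}\quad}

\begin{document}

\title[On Littlewood's problem for sums of dilates]{On Littlewood's problem for sums of dilates and the $L^1$ norm in Bourgain's method}
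\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A05, 11B30, 11L03}
\keywords{Littlewood's problem, sums of dilates, sum-free sets}

\begin{abstract}
Let $A$ be a set of $n$ positive integers and let $f$ be the indicator function of the arc $(1/3, 2/3)$ minus its mean. Consider the $L^1$ norm of $\sum_{a \in A} f(ax)$, which appears in Bourgain's work on sum-free sets. We prove that its least possible value is $(\log n)^{2+o(1)}$. More precisely, the norm is always $\gg (\log n)^2/(\log\log n)^{17}$, and it is $\ll (\log n)^2$ for $A=\{1, \dots, n\}$. The same holds for the sawtooth function and for $\log|2\sin \pi x|$. For the proof, we construct test functions $\Theta_{j,m}$, defined in Section \ref{sec: test}, and compute their pairings with all dilates of the exponential sum over $A$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
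Let $A$ be a set of $n$ positive integers, and let $f$ be a function of mean zero on $\T=\R/\Z$. Consider the \textsf{sum of dilates}
\[
f_A(x):=\sum_{a \in A} f(ax).
\]
We ask how small $\|f_A\|_1$ can be in terms of $n$. For $f(x)=\cos 2\pi x$ this is Littlewood's problem.

The case of a discontinuous $f$ arises from an argument of Erd\H{o}s \cite{Er65}. For every $x \in \T$, the set
\[
A_x:=\{a \in A : ax \in (1/3, 2/3)\}
\]
is sum-free, and $\#A_x=n/3+f_A(x)$ for $f=\mathbf{1}_{(1/3,2/3)}-1/3$. Since $f_A$ has mean zero, its maximum is at least $\frac12\|f_A\|_1$. Bourgain \cite{Bo97} proposed to bound this norm from below by the methods developed for Littlewood's problem. We collect some known facts.

\begin{thm}
Let $f=\mathbf{1}_{(1/3,2/3)}-1/3$, and let $A$ be a set of $n\geq 2$ positive integers.
\begin{enumerate}
\item We have $\|\sum_{a \in A}\cos 2\pi ax\|_1 \gg \log n$.
\item We have $\|\sum_{a \in A}\cos 2\pi ax\|_1 \ll (\log n) \cdot \|f_A\|_1$.
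\item We have $\sup f_A \gg \sqrt{\log n}$.
\end{enumerate}
\end{thm}

The first statement is due to Konyagin \cite{Ko81} and to McGehee, Pigno and Smith \cite{MPS81}. (For recent work on the inverse problem and the sharp constant, see \cite{Al26, BG26}.) The second is due to Bourgain \cite{Bo97}. Together they only give $\|f_A\|_1 \gg 1$, because the two logarithms cancel. Bourgain did obtain the lower bound $\log n/\log\log n$ for similar series having only positive frequencies, but that argument does not apply to $f$. The first unbounded gain over $n/3$ in the sum-free problem, of order $\log\log n$, was obtained by Bedert \cite{Be25} through an $L^1$ estimate. The third statement is an improvement by Han and Zhong \cite{HZ26}. We know of no published lower bound for $\|f_A\|_1$, valid for all $A$, whose order exceeds $\log n$.

In this paper, we determine the least value of $\|f_A\|_1$ up to a power of $\log\log n$. It turns out that a logarithm is gained, rather than lost, in passing from the cosine to $f$.

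\begin{thm}\label{thm: main}
Let $f$ be one of the functions
\[
\mathbf{1}_{(1/3,2/3)}(x)-\tfrac13, \qquad \{x\}-\tfrac12, \qquad \log|2\sin \pi x|,
\]
and let $n$ be sufficiently large.
\begin{enumerate}
\item For every set $A$ of $n$ positive integers, we have
\[
\|f_A\|_1 \gg \frac{(\log n)^2}{(\log\log n)^{17}}.
\]
\item For $A=\{1, \dots, n\}$, we have $\|f_A\|_1 \ll (\log n)^2$.
\end{enumerate}
\end{thm}

\begin{rem}
We have not tried to optimize the exponent $17$. Our method cannot remove the power of $\log\log n$ altogether, and we do not know whether the least value has order exactly $(\log n)^2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\chi$ be the non-trivial character modulo $3$. The Fourier series of the three functions are
\[
-\frac{\sqrt3}{\pi}\sum_{m\geq1}\frac{\chi(m)\cos 2\pi mx}{m}, \qquad
-\frac1\pi\sum_{m\geq1}\frac{\sin 2\pi mx}{m}, \qquad
-\sum_{m\geq1}\frac{\cos 2\pi mx}{m}.
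\]
Hence $f_A$ is a fixed non-zero multiple of
\begin{equation}\label{eqn: F}
F(x)=\sum_{m \geq 1}\frac{\lambda(m)}{m}\,u(mx),
\end{equation}
where $\lambda$ is $\chi$ or $1$, and $u(x)=\sum_{a \in A}(e^{2\pi i ax}\pm e^{-2\pi i ax})$. So the first assertion is a special case of Theorem \ref{thm: norm}. The second follows from Lemma \ref{lem: sieve}(3) and the usual bound for the Dirichlet kernel.
\end{proof}

Let us explain where the second logarithm comes from. Suppose that $u$ is the Dirichlet kernel, so that it has mass about $\log n$ near $0$. Then $u(mx)/m$ has mass about $(\log n)/m$, placed near the fractions $b/m$. If we keep only the reduced fractions, then different $m$ occupy different arcs, and the sum over $m$ is about $(\log n)^2$.

For a general $u$, the proof has three steps. First, we cut $u$ into segments $u_j$ and show that each $u_j$ is large only where $tx$ is very close to $0$ for one of a few integers $t$ (Proposition \ref{prop: cover}). This gives a meaning to ``reduced fractions''. Next, we attach to each $u_j$ a function $\Phi_j$ of the kind introduced in \cite{MPS81}, dilate it by $m$, and remove the non-reduced part one prime at a time. The resulting functions $\Theta_{j,m}$ have a bounded sum (Theorem \ref{thm: bounded}). Last, we pair them with the terms $u(kx)/k$ of (\ref{eqn: F}). The term $k=m$ gives the expected contribution, and the terms with $k \nmid m$ are handled by counting fractions.

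The main difficulty lies in the proper divisors $k$ of $m$. A priori, $u$ itself might have small bumps near the fractions $b/m$ which cancel those of $u(mx)/m$. This does happen if the coefficients of $u$ are unrestricted, since (\ref{eqn: F}) can be inverted. We exclude it in Lemma \ref{lem: no cancellation}, using the fact that the set where $u_j$ is large has many additive quadruples, while fractions with unrelated denominators have none.

As an application, we find the limit of the $L^1$ method in the sum-free problem.

\begin{cor}
As $A$ runs over the sets of $n$ positive integers, the infimum of
\[
\int_\T \max\{\#A_x-n/3,\ 0\}\,dx
\]
is $(\log n)^{2+o(1)}$.
\end{cor}

Indeed, this integral is $\frac12\|f_A\|_1$. Thus, the inequality $\sup f_A \geq \frac12\|f_A\|_1$ always produces a sum-free subset of size at least $n/3+(\log n)^{2-o(1)}$, and it cannot guarantee more than $n/3+O((\log n)^2)$. We do not claim a record for the sum-free problem itself, for which power bounds have recently been announced \cite{PB26}.

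\subsection{Notation}\label{sec: notation}
The letter $p$ always denotes a prime. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. The measure of $S \subseteq \T$ is $|S|$, and $\br{g,h}=\int_\T g\overline{h}$. The \textsf{spectrum} of a function is the support of its Fourier transform. A bounded function is \textsf{analytic} if its spectrum consists of non-negative integers. A product of analytic functions is analytic. For $m \geq 1$, we set $V_mg(x):=g(mx)$. The operator $V_m$ preserves all $L^q$ norms.

From now on, $\lambda$ is a fixed completely multiplicative function such that $|\lambda(p)|\leq 1$ for all $p$, with equality for all but finitely many $p$. Also, $A$ is a set of $n$ \textit{non-zero} integers, and $c(a)$ is a complex number of modulus $1$ for each $a \in A$. For $E \subseteq A$, we set
\[
u_E(x):=\sum_{a \in E}c(a)e(ax), \qquad u:=u_A \qa F:=\sum_{m\geq1}\frac{\lambda(m)}{m}V_mu.
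\]
We always assume that $n$ is sufficiently large in terms of $\lambda$, and we set
\[
L:=\log n, \quad \ell:=\log L, \quad \Omega:=\lceil 2\ell\rceil, \quad \tau:=e^{-\ell^3}, \quad y:=e^{\ell^4} \qa M:=\lfloor e^{L/\ell^7}\rfloor.
\]
All implied constants are absolute. We write
\[
X \lesssim Y \quad\text{if}\quad X \leq e^{O(\ell^2)}\,Y.
\]
For example, $L^{O(\Omega)}\lesssim 1$. A quantity which is $\lesssim \tau^{1/20}$ or $\lesssim 1/y$ is $o(1)$ as $n \to \infty$. Note also that $y \leq M \leq \tau\sqrt n$.

\section{Background}\label{sec: background}
In this section, we recall some standard tools and reduce to the case where the elements of $A$ are not too large.

\subsection{Removing Euler factors}
For a finite set $\cP$ of primes, let $F_\cP$ be the part of the series $F$ in which $m$ has no prime divisor in $\cP$. The following sieve is Bourgain's \cite{Bo97}.

\begin{lem}\label{lem: sieve}
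We have the following estimates.
\begin{enumerate}
\item If $\cK$ is any set of integers greater than $n^4$, then $\|\sum_{m \in \cK}\frac{\lambda(m)}{m}V_mu\|_2 \leq 1/n$.
\item $\|F_\cP\|_1 \leq \prod_{p \in \cP}(1+1/p)\cdot\|F\|_1$.
\item $\|F\|_1 \ll L\|u\|_1$ and $\|u\|_1 \ll L\|F\|_1$.
\end{enumerate}
\end{lem}
\begin{proof}
For a fixed $a$ the frequencies $ma$ are distinct, so each $a$ contributes at most $(\sum_{m>n^4}m^{-2})^{1/2}\leq n^{-2}$ to the norm in (1). This also shows that $F$ converges in $L^2$. Since $\lambda$ is completely multiplicative, we have
\[
F_\cP=\prod_{p \in \cP}\Bigl(1-\frac{\lambda(p)}{p}V_p\Bigr)F,
\]
which gives (2). Note that $\|u\|_1\geq 1$. The first bound in (3) then follows from (1). For the second, let $\cP$ consist of the primes up to $n^4$. Then $\|F_\cP-u\|_1 \leq 1/n$ by (1), and we conclude by (2) and Mertens' theorem.
\end{proof}

\subsection{Additive combinatorics}\label{sec: tools}
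A set of integers is \textsf{dissociated} if it satisfies no non-trivial linear relation with coefficients in $\{0,\pm1\}$. The \textsf{energy} of a finite set $E \subseteq \Z$ is the number of solutions of $a_1+a_2=a_3+a_4$ in $E$. We use the following results, in which $K \geq 2$.
\begin{enumerate}
\item[(R)] (Rudin) If $g$ is a trigonometric polynomial with dissociated spectrum and $q \geq 2$, then $\|g\|_q \ll \sqrt q\,\|g\|_2$.
\item[(BSG)] (Balog--Szemer\'edi--Gowers) If $E$ has energy at least $(\#E)^3/K$, then there is a subset $E'$ with $\#E' \geq K^{-O(1)}\#E$ and $\#(E'+E')\leq K^{O(1)}\#E'$.
\item[(PR)] (Pl\"unnecke--Ruzsa) If $\#(E+E)\leq K\#E$, then $\#(3E-2E)\leq K^5\#E$.
\item[(S)] (Sanders) If $\#(E+E)\leq K\#E$, then $2E-2E$ contains a proper generalized arithmetic progression of dimension $O(\log^6K)$ and size at least $e^{-O(\log^7K)}\#E$.
\item[(LS)] (The large sieve) If $\|\theta_i-\theta_{i'}\|\geq 1/N$ for $i\neq i'$, then $\sum_i|\sum_{0\leq v<N}z_ve(v\theta_i)|^2\leq 2N\sum_v|z_v|^2$.
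\end{enumerate}
The first three can be found in \cite{TV06}. For the last two, see \cite[Th. 1.1]{Sa12} and \cite{MV73}.

\subsection{A small model}
The idea of bounding the additive dimension of $A$ and then passing to a set of smaller integers is due to Bedert \cite{Be25}. We prove the version that we need.

\begin{prop}\label{prop: model}
Suppose that $\|u\|_1\leq L^4$. Then there is an injection $a \mapsto a'$ from $A$ to the non-zero integers of absolute value at most $\exp(L^{20})$ such that the function $F'$ attached to $u'(x)=\sum c(a)e(a'x)$ satisfies
\[
\bigl|\,\|F'\|_1-\|F\|_1\bigr|\leq 1.
\]
\end{prop}
\begin{proof}
Let $D=\{d_1, \dots, d_k\}$ be a maximal dissociated subset of $A$. By H\"older's inequality and (R), we have
\[
k=\br{u,u_D}\leq \|u\|_1^{1-1/L}\,\|u\|_\infty^{1/L}\,\|u_D\|_L \ll L^4\sqrt{Lk},
\]
so $k \ll L^9$. Let $d=(d_1, \dots, d_k)$. By maximality, each $a \in A$ can be written as $\epsilon(a)\cdot d$ with $\epsilon(a)\in\{0,\pm1\}^k$.

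Call $h \in \Z^k$ \textsf{short} if its entries are at most $n^{15}$ in absolute value. Let $U \subseteq \Q^k$ be the orthogonal complement of the short vectors $h$ with $h \cdot d=0$. Then $d \in U$. By Cramer's rule, $U$ has a basis of integer vectors $v_i$ with entries at most $(kn^{15})^k$ in absolute value. Set
\[
B:=(kn^{15})^{k+2} \qa d':=\sum_i B^iv_i \in U.
\]
If $h$ is short and $h\cdot d\neq0$, then the integers $h\cdot v_i$ are not all zero, and each has absolute value less than $B$. So $h\cdot d'\neq0$. Thus, $d$ and $d'$ are orthogonal to the same short vectors. In particular, the numbers $a':=\epsilon(a)\cdot d'$ are distinct and non-zero. Moreover, $\log|a'|\ll k^2L\ll L^{19}$.

Let $G$ and $G'$ be the parts of $F$ and $F'$ with $m \leq n^4$. Both are bounded by $n^2$. The Bernstein polynomial $Q$ of degree $n^{10}$ for $\sqrt s$ on $[0,n^4]$ satisfies $|Q(s)-\sqrt s|\leq n^{-1/2}$ there. When we expand $\int Q(|G|^2)$, the frequency of each term is $h\cdot d$ for a short $h$, and the corresponding term of $\int Q(|G'|^2)$ has frequency $h\cdot d'$. Hence the two integrals are equal. The result follows by Lemma \ref{lem: sieve}(1).
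\end{proof}

Until Section \ref{sec: conclusion}, we assume that
\begin{equation}\label{eqn: assumption}
\|u\|_1\leq L^4, \qquad \max_{a \in A}|a|\leq \exp(L^{20}) \qa \#\{a \in A : a>0\}\geq n/2.
\end{equation}

\section{The segments $u_j$}\label{sec: segments}
In this section, we define the segments of $u$ and describe the sets on which they are large.

Let $n_j:=\lceil\sqrt n\,\rceil\cdot\lceil L^{30}\rceil^j$, and let $J$ be the largest integer with $n_J\leq n/2$. Then $L/\ell\ll J\leq L$. For $1\leq j\leq J$, let $I_j$ be the set of the $n_j$ largest elements of $A$, which are all positive. We set
\[
u_j:=u_{I_j} \qa \varphi_j:=u_j/n_j.
\]
Thus, $|\varphi_j|\leq1$ and $\|\varphi_j\|_2^2=1/n_j$. Since $u_j$ is the convolution of $u$ with a shifted Dirichlet kernel of length at most $\exp(L^{20})$, we have
\begin{equation}\label{eqn: norm uj}
\|u_j\|_1\leq L^{25}.
\end{equation}
Also, for $g \in L^2(\T)$ we have
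\begin{equation}\label{eqn: one-sided}
\br{u,g}=\br{u_j,g} \quad\text{if the spectrum of $g$ lies in } [\min I_j, \infty).
\end{equation}

\begin{prop}\label{prop: cover}
There is a non-empty set $\cT$ of at most $L^{O(1)}$ positive integers, each at most $\exp(L^{21})$, such that for all $j$ and all $x \in \T$,
\[
|\varphi_j(x)|\geq L^{-26} \quad\Longrightarrow\quad \|tx\|\leq M^{-100} \text{ for some } t \in \cT.
\]
\end{prop}
\begin{proof}
It is enough to treat one $j$. Let $\eta=L^{-26}$ and $N=4M^{200}$.

Let $E$ be a subset of $I_j$ with $\#E\geq\eta n_j/2$. By H\"older's inequality, we have
\[
\#E=\br{u_j,u_E}\leq\|u_j\|_1^{1/2}\,\|u_j\|_2^{1/2}\,\|u_E\|_4.
\]
The energy of $E$ is at least $\|u_E\|_4^4$, so it is at least $L^{-O(1)}(\#E)^3$ by (\ref{eqn: norm uj}). By (BSG), there is a subset $E'$ of $E$ with $\#E'\geq L^{-O(1)}n_j$ and $\#(E'+E')\leq L^{O(1)}\#E'$. By (S), $2E'-2E'$ contains a proper progression of dimension $O(\ell^6)$ and size at least $n^{1/3}$. Its longest side has more than $N$ terms. Let $s>0$ be the common difference of this side, so that $s \leq 8\exp(L^{20})$, and let $P=\{0,s,\dots,(N-1)s\}$. By (PR), we have $\#(E'+P)\leq L^{O(1)}n_j$.

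We cover $E'$ by translates $a+P$, at each step taking for $a$ the least element of $E'$ not yet covered. These translates are disjoint and lie in $E'+P$, so there are at most $L^{O(1)}n_j/N$ of them. Now apply the Cauchy--Schwarz inequality over the translates and (LS) to each of them. Whenever the points $sx_i$ are $1/N$-separated, we get
\begin{equation}\label{eqn: large sieve}
\sum_i|u_{E'}(x_i)|^2\leq L^{O(1)}n_j^2.
\end{equation}

By removing such sets $E'$ repeatedly, we partition $I_j$ into $k\leq L^{O(1)}$ of them and a remainder of size less than $\eta n_j/2$. If $|\varphi_j(x)|\geq\eta$, then $|u_{E'}(x)|\geq\eta n_j/(2k)$ for one of the parts $E'$. Fix $E'$, and let $s$ be as above. By (\ref{eqn: large sieve}), the values $sx$ for such $x$ lie within $1/N$ of a set of at most $L^{O(1)}$ points $\theta$. For each $\theta$, Dirichlet's theorem gives $1\leq q\leq 2M^{100}$ with $\|q\theta\|\leq\frac12M^{-100}$. If $\|sx-\theta\|\leq1/N$, then $\|qsx\|\leq M^{-100}$. So we may take for $\cT$ the set of all these products $qs$, together with $1$.
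\end{proof}

We fix such a set $\cT$, and we write
\[
T:=\#\cT \qa \Delta(x):=\min_{t \in \cT}\|tx\|.
\]

\begin{defn}
Let $t \in \cT$ and $x \in \T$. Suppose that $\|tx-b/q\|\leq M^{-10}$ for a reduced fraction $b/q$ with $1\leq q\leq M$. This fraction is unique modulo $1$. We call $d_t(x):=q$ the \textsf{$t$-denominator} of $x$. If there is no such fraction, then $d_t(x)$ is undefined. Any condition on $d_t(x)$ below includes the requirement that it is defined.
\end{defn}

The next lemma says that $u_j$ cannot be large on a substantial set of points with unrelated denominators. Its first step is a known lower bound for the energy of a set of large values (cf. \cite{Sh08}).

\begin{lem}\label{lem: energy}
Let $t \in \cT$, $\theta \in \T$ and $\beta,\gamma>0$. Let $S \subseteq \T$ be a measurable set such that
\begin{itemize}
\item $|\varphi_j(x)|\geq\gamma$ and $d_t(x+\theta)>1$ for all $x \in S$;
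\item $|\{x \in S : p \mid d_t(x+\theta)\}|\leq\beta/n_j$ for every prime $p$.
\end{itemize}
Then $|S|\leq\sqrt{3\beta}/(\gamma^2n_j)$.
\end{lem}
\begin{proof}
Let $g=\mathbf{1}_S\cdot u_j/|u_j|$. Then
\[
\gamma n_j|S|\leq\br{u_j,g}\leq n_j^{3/4}\Bigl(\sum_{a \in \Z}|\widehat g(a)|^4\Bigr)^{1/4} \qa \sum_{a \in \Z}|\widehat g(a)|^4=\|g*g\|_2^2\leq\|\mathbf{1}_S*\mathbf{1}_S\|_2^2.
\]
So the set of $(x_1,x_2,x_3)\in S^3$ with $x_4:=x_1+x_2-x_3 \in S$ has measure at least $\gamma^4n_j|S|^4$.

For such a quadruple, let $b_i/q_i$ be the reduced fraction near $t(x_i+\theta)$. The number
\[
\frac{b_1}{q_1}+\frac{b_2}{q_2}-\frac{b_3}{q_3}-\frac{b_4}{q_4}
\]
has denominator at most $M^4$ and lies within $4M^{-10}$ of an integer, so it is an integer. Hence the least prime divisor of $q_1$ divides $q_i$ for some $i \in\{2,3,4\}$. Given $x_1$ and $i$, this confines $x_i$ to a set of measure at most $\beta/n_j$, and one further point of $S$ determines the quadruple. Therefore $\gamma^4n_j|S|^4\leq3|S|^2\beta/n_j$.
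\end{proof}

\section{Good primes}\label{sec: good primes}
In this section, we choose the integers $m$ by which we will dilate. Let $\kappa:=1/(LT)$.

\begin{defn}\label{defn: good}
A prime $p$ is \textsf{good} if it satisfies all of the following conditions, and \textsf{bad} otherwise.
\begin{enumerate}
\item[(i)] We have $p>y$, and $p$ divides no element of $\cT$.
\item[(ii)] For all $j$, at most $\tau n_j^2$ pairs $(a,a')\in I_j^2$ satisfy $a\neq a'$ and $p \mid a-a'$.
\item[(iii)] For all $j$ and $t \in \cT$, we have $|\{x : |\varphi_j(x)|\geq\kappa,\ p \mid d_t(x)\}|\leq\tau/n_j$.
\end{enumerate}
Let $\cM$ be the set of squarefree positive integers $m\leq M$ which have at most $\Omega$ prime divisors, all of them good. We set
\[
H:=\sum_{m \in \cM}\frac1m \qa \cM^*:=\cM\setminus\{1\}.
\]
\end{defn}

Note that $\cM$ is closed under taking divisors, and that $|\lambda(m)|=1$ for $m \in \cM$.

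\begin{lem}\label{lem: good}
Let $\cP$ be the set of bad primes.
\begin{enumerate}
\item The set $\cP$ is finite, and $\prod_{p \in \cP}(1+1/p)\ll\ell^4$.
\item We have $L/\ell^{12}\ll H\leq L$.
\item A non-zero integer of absolute value at most $\exp(L^{21})$ has $\lesssim1$ divisors in $\cM$.
\item The set $B_j:=\{x : |\varphi_j(x)|\geq\kappa,\ d_t(x)\in\cM^* \text{ for some } t \in \cT\}$ satisfies $|B_j|\lesssim\tau^{1/2}/n_j$.
\end{enumerate}
\end{lem}
\begin{proof}
An integer as in (3) has at most $L^{22}$ prime divisors, and hence at most $(L^{22}+1)^\Omega$ divisors in $\cM$. This proves (3).

For the same reason, at most $TL^{22}$ primes divide an element of $\cT$, and at most $JL^{22}/\tau$ primes violate (ii). The set on which $|\varphi_j|\geq\kappa$ has measure at most $1/(\kappa^2n_j)$, and $d_t(x)$ has at most $L$ prime divisors. So at most $JTL/(\kappa^2\tau)$ primes violate (iii). Thus, the sum of $1/p$ over the bad primes $p>y$ is $\lesssim1/(\tau y)$, which is $o(1)$. Now (1) follows from Mertens' theorem.

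The upper bound in (2) is clear. For the lower bound, let $z=M^{1/\Omega}$, and give weight $1/m$ to each squarefree product $m$ of good primes $p\leq z$. The total weight is
\[
\prod_{p\leq z,\ p \text{ good}}\Bigl(1+\frac1p\Bigr)\gg\frac{\log z}{\log y}\gg\frac{L}{\ell^{12}}.
\]
The weighted mean of the number of prime divisors of $m$ is at most $\sum_{y<p\leq z}1/p\leq\ell$. So at least half of the weight comes from those $m$ with at most $\Omega$ prime divisors, and these belong to $\cM$.

Finally, (4) follows from (iii) by applying Lemma \ref{lem: energy} for each $t$, with $\theta=0$, $\beta=\tau$ and $\gamma=\kappa$.
\end{proof}

\section{The test functions $\Theta_{j,m}$}\label{sec: test}
In this section, we define $\Theta_{j,m}$ for $1\leq j\leq J$ and $m \in \cM$, and we bound the sum of their absolute values.

\subsection{Definition}
For $0<\delta<1$, let
\[
W_\delta(x):=\prod_{t \in \cT}\frac{1-e(tx)}{1+\delta-e(tx)}.
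\]
This function is analytic. We have $|1+\delta-e(x)|\geq\max\{\delta,|1-e(x)|\}$ and $4\|x\|\leq|1-e(x)|\leq2\pi\|x\|$. Also, $|1-\prod z_i|\leq\sum|1-z_i|$ if all $|z_i|\leq1$. It follows that
\begin{equation}\label{eqn: W}
|W_\delta(x)|\leq\min\Bigl\{1,\frac{2\pi\Delta(x)}{\delta}\Bigr\} \qa |1-W_\delta(x)|\leq\sum_{t \in \cT}\min\Bigl\{1,\frac{\delta}{\|tx\|}\Bigr\}.
\end{equation}
We use two values of $\delta$, and set
\[
Z:=1-W_{M^{-80}} \qa W:=W_{M^{-40}}.
\]
Let $p\leq M$ be a good prime and let $t \in \cT$. Since $p \nmid t$, at most one of the $p$ points $t(x+i/p)$ is closer to $0$ than $1/(2p)$. So (\ref{eqn: W}) gives
\begin{equation}\label{eqn: branches}
\frac1p\sum_{i \bmod p}|1-W(x+i/p)|\leq\frac{2T}{p} \quad\text{for all } x \in \T.
\end{equation}

Next, we use outer functions as in \cite{MPS81}. Let
\[
G_j:=B_j\cup\bigcup_{j<i\leq J}\{x : |\varphi_i(x)|\geq1/L\}.
\]
By Lemma \ref{lem: good}(4) and Chebyshev's inequality, we have $|G_j|\leq|B_j|+\sum_{i>j}L^2/n_i\leq L^{-20}/n_j$. Let $h_j=L\cdot\mathbf{1}_{G_j}$, let $\widetilde h_j$ be its conjugate function, and let
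\[
O_j:=\exp(-h_j-i\widetilde h_j).
\]
Then $O_j$ is analytic, and its modulus is $1/n$ on $G_j$ and $1$ elsewhere. Since $|1-e^{-z}|\leq|z|$ for $\operatorname{Re}z\geq0$, we have
\begin{equation}\label{eqn: O}
\|1-O_j\|_2\leq2\|h_j\|_2\leq2L^{-9}n_j^{-1/2}.
\end{equation}

\begin{defn}
For $1\leq j\leq J$ and $m \in \cM$, we define
\[
\Phi_j:=\varphi_j\cdot Z\cdot O_j \qa \Theta_{j,m}:=V_m\Phi_j\cdot\prod_{p \mid m}V_{m/p}W.
\]
\end{defn}

Thus, $\Theta_{j,1}=\Phi_j$ and $|\Theta_{j,m}(x)|\leq2|\varphi_j(mx)|$. The spectrum of $\Theta_{j,m}$ lies in $[m\cdot\min I_j,\infty)$. Since $\min I_j>0$, Equation (\ref{eqn: one-sided}) applies to every $\Theta_{j,m}$.

\begin{lem}\label{lem: Phi}
Let $\Psi:=\sum_j|\Phi_j|$.
\begin{enumerate}
\item We have $\br{u,\Phi_j}=1+o(1)$, uniformly in $j$.
\item We have $\Psi\leq5$.
\item If $\Delta(x)>M^{-60}$, then $\Psi(x)\leq M^{-15}$.
\item If $d_t(x)\in\cM^*$ for some $t \in \cT$, then $\Psi(x)\leq2/T$.
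\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{eqn: one-sided}), we have $\br{u,\Phi_j}=1+\br{u_j,\Phi_j-\varphi_j}$. Moreover,
\[
|\Phi_j-\varphi_j|\leq|\varphi_j|\cdot|1-Z|+|1-O_j|.
\]
We always have $|1-Z|\leq1$. If $|\varphi_j(x)|\geq L^{-26}$, then $|1-Z(x)|\leq2\pi M^{-20}$ by Proposition \ref{prop: cover} and (\ref{eqn: W}). So the first term is at most $L^{-26}$ everywhere. By (\ref{eqn: norm uj}) and (\ref{eqn: O}), we get $|\br{u_j,\Phi_j-\varphi_j}|\leq L^{-1}+2L^{-9}$, which proves (1).

Fix $x$. The indices $j$ with $|\varphi_j(x)|<1/L$ contribute at most $2J/L\leq2$ to $\Psi(x)$. Among the other indices, the largest contributes at most $2$, and each remaining one contributes at most $2/n$ because $x \in G_j$. This proves (2).

In (3), we have $|Z(x)|\leq TM^{-20}$ by (\ref{eqn: W}), so $\Psi(x)\leq JTM^{-20}$. In (4), for each $j$ either $|\varphi_j(x)|<\kappa$ or $x \in B_j$. In both cases $|\Phi_j(x)|\leq2\kappa$, so $\Psi(x)\leq2J\kappa\leq2/T$.
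\end{proof}

\subsection{The sum of the test functions}
For $m \in \cM$, let
\[
X_m:=\{x \in \T : \|tx-b/m\|\leq M^{-60} \text{ for some $t \in \cT$ and some $b$ prime to $m$}\}.
\]
If $x \in X_m$, then $d_t(x)=m$ for some $t$. So each point lies in at most $T$ of the sets $X_m$.

\begin{thm}\label{thm: bounded}
Let $\Psi_m:=\sum_j|\Theta_{j,m}|$.
\begin{enumerate}
\item If $x \notin X_m$, then $\Psi_m(x)\leq M^{-15}$.
\item We have $\sum_{m \in \cM}\Psi_m\leq8$.
\end{enumerate}
\end{thm}
\begin{proof}
Note that $\Psi_m(x)=\Psi(mx)\prod_{p \mid m}|W((m/p)x)|$.

Let $x \notin X_m$. By Lemma \ref{lem: Phi}(3), we may assume that $\Delta(mx)\leq M^{-60}$. Then $\|tx-b/m\|\leq M^{-60}/m$ for some $t \in \cT$ and some integer $b$. Since $x \notin X_m$, some prime $p$ divides both $b$ and $m$. It follows that $\Delta((m/p)x)\leq M^{-60}$, so $|W((m/p)x)|\leq2\pi M^{-20}$ by (\ref{eqn: W}). As $\Psi\leq5$, this proves (1).

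Now fix any $x$. By (1), the integers $m$ with $x \notin X_m$ contribute at most $M^{-14}$ to the sum in (2). Suppose that there are others, and let $m_0$ be the largest of them. It contributes at most $5$. Choose $t$ and a reduced fraction $b/m_0$ with $\|tx-b/m_0\|\leq M^{-60}$. If $m<m_0$, then $tmx$ lies within $M^{-59}$ of $mb/m_0$, and therefore
\[
d_t(mx)=m_0/\gcd(m,m_0)\in\cM^*.
\]
By Lemma \ref{lem: Phi}(4), we have $\Psi_m(x)\leq2/T$. Since $x$ lies in at most $T$ of the sets $X_m$, the whole sum is at most $M^{-14}+5+2$.
\end{proof}

\section{The norm of $F$}\label{sec: norm}
Our aim in this section is the following lower bound, in which (\ref{eqn: assumption}) is not assumed.

\begin{thm}\label{thm: norm}
Let $\lambda$ be a completely multiplicative function such that $|\lambda(p)|\leq1$ for all $p$, with equality for all but finitely many $p$. Let $A$ be a set of $n$ non-zero integers, where $n$ is sufficiently large in terms of $\lambda$, and let $|c(a)|=1$ for $a \in A$. Then
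\[
\Bigl\|\sum_{m\geq1}\frac{\lambda(m)}{m}\sum_{a \in A}c(a)e(max)\Bigr\|_1\gg\frac{(\log n)^2}{(\log\log n)^{17}}.
\]
\end{thm}

\subsection{The pairings of $\Theta_{j,m}$ with the dilates of $u$}
We keep the assumption (\ref{eqn: assumption}) in this subsection. For $r \in \cM$, let
\[
\alpha_j(r):=\br{u,\Theta_{j,r}}.
\]
The first two lemmas reduce all pairings to these numbers.

\begin{lem}\label{lem: non-divisors}
Let $k$ be a positive integer all of whose prime divisors are good. Then
\[
\sum_{j}\ \sum_{m \in \cM,\ k \nmid m}|\br{V_ku,\Theta_{j,m}}|\lesssim\frac1y.
\]
\end{lem}
\begin{proof}
Let $U$ be the union of the sets $X_m$ with $k \nmid m$. By Theorem \ref{thm: bounded}, the sum is at most
\[
8\int_U|u(kx)|\,dx+M^{-14}\|u\|_1.
\]
Since $u(kx)$ has period $1/k$ and $\|u\|_1\leq L^4$, it suffices to show that $U$ contains a proportion at most $TL/y$ of each coset of $\frac1k\Z/\Z$.

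Each $t \in \cT$ is prime to $k$, so multiplication by $t$ maps such a coset bijectively to another one, say $C$. Call a point of $C$ \textsf{marked} if it lies within $M^{-60}$ of a reduced fraction whose denominator is at most $M$ and is not divisible by $k$. We show that the proportion of marked points is at most $L/y$.

If $k>M^{10}$, then this proportion is at most $M^2(1+2kM^{-60})/k\leq2M^{-8}$, which is small enough.

Suppose that $k\leq M^{10}$. Let $\xi$ be a marked point, near the fraction $\rho$. If $\xi+i/k$ is marked, near the fraction $\rho'$, then $\rho'-\rho-i/k$ has denominator at most $M^{12}$ and lies within $2M^{-60}$ of an integer. So $\rho'=\rho+i/k$ in $\Q/\Z$. Hence there is a prime power $p^v$ exactly dividing $k$ which does not divide the denominator of $\rho+i/k$. If $i$ and $i'$ both have this property for the same $p$, then $p^v$ does not divide the denominator of $(i-i')/k$, so $i\equiv i' \pmod p$. Thus, the proportion is at most $\sum_{p \mid k}1/p\leq L/y$.
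\end{proof}

\begin{lem}\label{lem: divisors}
We have
\[
\sum_j\ \sum_{m \in \cM}\ \sum_{k \mid m}\frac1k\,\bigl|\br{V_ku,\Theta_{j,m}}-\alpha_j(m/k)\bigr|\lesssim\frac1y.
\]
\end{lem}
\begin{proof}
Let $m=kr$. By definition, we have
\[
\Theta_{j,m}=V_k\Theta_{j,r}\cdot\Pi, \quad\text{where}\quad \Pi=\prod_{p \mid k}V_{m/p}W.
\]
The functions $V_ku$ and $V_k\Theta_{j,r}$ have period $1/k$. So in the pairing we may replace $\Pi(x)$ by the average of $\Pi(x+i/k)$ over $i \bmod k$. This translation moves the argument of the factor at $p$ by $ri/p$, and $p \nmid r$. By (\ref{eqn: branches}), the average differs from $1$ by at most $\sum_{p \mid k}2T/p\leq2T\Omega/y$. Hence
\[
\bigl|\br{V_ku,\Theta_{j,m}}-\alpha_j(r)\bigr|\leq\frac{2T\Omega}{y}\int_\T|u|\cdot|\Theta_{j,r}|.
\]
By Theorem \ref{thm: bounded}(2), the sum in the statement is at most $16\,T\Omega H\|u\|_1/y$.
\end{proof}

We know that $\alpha_j(1)=1+o(1)$ by Lemma \ref{lem: Phi}(1). It remains to show that the other $\alpha_j(r)$ cannot cancel it.

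\begin{lem}\label{lem: no cancellation}
For every $j$, we have $\sum_{r \in \cM^*}|\alpha_j(r)|\lesssim\tau^{1/20}$.
\end{lem}
\begin{proof}
By (\ref{eqn: one-sided}), the sum is $\br{u_j,\Gamma}$, where $\Gamma=\sum_{r \in \cM^*}\epsilon_r\Theta_{j,r}$ for suitable constants $\epsilon_r$ of modulus $1$. By Theorem \ref{thm: bounded}, we have $|\Gamma|\leq8$. Let
\[
\gamma:=\tau^{1/10} \qa S:=\{x : |\varphi_j(x)|\geq\gamma\}.
\]

First, we claim that
\begin{equation}\label{eqn: coefficients}
|\widehat\Gamma(a)|\lesssim1/n_j \quad\text{for all } a \in I_j.
\end{equation}
Writing $W=1-(1-W)$ and expanding the product, we get
\[
\Theta_{j,r}=\sum_{ds=r}\mu(d)\,V_sg_d, \quad\text{where}\quad g_d=V_d\Phi_j\cdot\prod_{p \mid d}V_{d/p}(1-W)
\]
and $\mu$ is the M\"obius function. Translation by $i/d$ fixes $V_d\Phi_j$ and moves the argument of the factor at $p$ by $i/p$. Averaging over $i \bmod d$, and using the Chinese remainder theorem, (\ref{eqn: branches}) and (\ref{eqn: norm uj}), we find
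\[
\|g_d\|_1\leq\|\Phi_j\|_1\cdot\frac{(2T)^\Omega}{d}\lesssim\frac{1}{dn_j}.
\]
The coefficient of $V_sg_d$ at $a$ is at most $\|g_d\|_1$ in absolute value, and it vanishes unless $s$ divides $a$. There are $\lesssim1$ such $s \in \cM$ by Lemma \ref{lem: good}(3), and $\sum_{d \in \cM}1/d\leq L$. This proves (\ref{eqn: coefficients}).

Next, we claim that
\begin{equation}\label{eqn: translates}
\int_S|u_j(x)|\cdot|\Gamma(x+\theta)|\,dx\lesssim\gamma \quad\text{for all } \theta \in \T.
\end{equation}
Fix $\theta$. For $t \in \cT$, let $S_t$ be the set of $x \in S$ such that $r=d_t(x+\theta)$ belongs to $\cM^*$ and $|\varphi_j(r(x+\theta))|\geq\gamma$. If $x \in S$ lies in none of the sets $S_t$, then Theorem \ref{thm: bounded}(1) gives
\[
|\Gamma(x+\theta)|\leq2T\gamma+M^{-14}.
\]
By (\ref{eqn: norm uj}), these points contribute $\lesssim\gamma$ to the integral.

To bound $|S_t|$, let $p$ be a prime, and consider the set of $x \in S_t$ with $p \mid d_t(x+\theta)$. It is empty if $p$ is bad. If $p$ is good, then its measure is at most
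\[
\gamma^{-4}\sum_{r \in \cM,\ p \mid r}\int_\T|\varphi_j(x)|^2\,|\varphi_j(r(x+\theta))|^2\,dx\leq\frac{R}{\gamma^4n_j^4},
\]
where $R$ is the number of solutions of
\[
a_1-a_2=r(a_3-a_4) \quad\text{with } a_i \in I_j,\ r \in \cM \text{ and } p \mid r.
\]
At most $Mn_j^2\leq\tau n_j^3$ solutions have $a_1=a_2$. For the others, there are at most $\tau n_j^2$ choices of $(a_1,a_2)$ by Definition \ref{defn: good}(ii), then $\lesssim1$ choices of $r$ by Lemma \ref{lem: good}(3), and then at most $n_j$ choices of $(a_3,a_4)$. So $R\lesssim\tau n_j^3$. Thus, Lemma \ref{lem: energy} applies to $S_t$ with $\beta\lesssim\tau/\gamma^4$, and it gives
\[
|S_t|\lesssim\frac{\tau^{1/2}}{\gamma^4n_j}=\frac{\gamma}{n_j}.
\]
The integrand in (\ref{eqn: translates}) is at most $8n_j$, so the $T$ sets $S_t$ also contribute $\lesssim\gamma$. This proves (\ref{eqn: translates}).

Last, we combine the two claims. Let $b(x)=\sum_{a \in I_j}e(ax)$. Since $|c(a)|=1$, the function $b$ is the convolution of $u_j(x)$ with $\overline{u_j(-x)}$, and hence $\|b\|_1\leq L^{50}$. Convolution with $b$ is the projection onto the frequencies in $I_j$, so
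\[
\br{u_j,\Gamma}=\br{u_j,b*\Gamma}=\br{u_j\mathbf{1}_S,b*\Gamma}+\br{u_j\mathbf{1}_{\T\setminus S},b*\Gamma}.
\]
By (\ref{eqn: translates}), the absolute value of the first term is $\lesssim\gamma\|b\|_1\lesssim\gamma$. For the second, note that
\[
\|u_j\mathbf{1}_{\T\setminus S}\|_2^2\leq\gamma n_j\|u_j\|_1\lesssim\gamma n_j \qa \|b*\Gamma\|_2^2=\sum_{a \in I_j}|\widehat\Gamma(a)|^2\lesssim\frac{1}{n_j}
\]
by (\ref{eqn: coefficients}). So its absolute value is $\lesssim\gamma^{1/2}=\tau^{1/20}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: norm}}\label{sec: conclusion}
There is nothing to prove if $\|F\|_1>L^2$. Otherwise $\|u\|_1\leq L^4$ by Lemma \ref{lem: sieve}(3), and we replace $A$ by the set given in Proposition \ref{prop: model}. This changes $\|F\|_1$ by at most $1$, so Lemma \ref{lem: sieve}(3) gives $\|u\|_1\leq L^4$ for the new set as well. After replacing $x$ by $-x$ if necessary, we may therefore assume (\ref{eqn: assumption}).

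Let $\cP$ be the set of bad primes, and let
\[
\Theta:=\sum_{j=1}^J\sum_{m \in \cM}\lambda(m)\,\Theta_{j,m}.
\]
We have $|\Theta|\leq8$ by Theorem \ref{thm: bounded}. Hence Lemmas \ref{lem: sieve}(2) and \ref{lem: good}(1) give
\begin{equation}\label{eqn: upper}
|\br{F_\cP,\Theta}|\leq8\|F_\cP\|_1\ll\ell^4\|F\|_1.
\end{equation}

On the other hand, we have
\[
\br{F_\cP,\Theta}=\sum_k\ \sum_{j=1}^J\ \sum_{m \in \cM}\frac{\lambda(k)\overline{\lambda(m)}}{k}\,\br{V_ku,\Theta_{j,m}},
\]
where $k$ runs over the positive integers all of whose prime divisors are good. We split the terms into three cases.
\begin{itemize}
\item \textbf{Case 1:} $k>n^4$. These terms contribute at most $8/n$ by Lemma \ref{lem: sieve}(1).
\item \textbf{Case 2:} $k\leq n^4$ and $k \nmid m$. Since $\sum_{k\leq n^4}1/k\ll L$, these terms contribute $o(1)$ by Lemma \ref{lem: non-divisors}.
\item \textbf{Case 3:} $m=kr$. Here $\lambda(k)\overline{\lambda(m)}=\overline{\lambda(r)}$. By Lemma \ref{lem: divisors}, these terms contribute
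\[
\sum_{j=1}^J\ \sum_{r \in \cM}\overline{\lambda(r)}\,\alpha_j(r)\sum_{k\,:\,kr \in \cM}\frac1k+o(1).
\]
The innermost sum is $H$ for $r=1$, and it is at most $H$ for every $r$. By Lemmas \ref{lem: Phi}(1) and \ref{lem: no cancellation}, the contribution is $(1+o(1))JH$.
\end{itemize}
Thus, $\br{F_\cP,\Theta}=(1+o(1))JH$. Since $J\gg L/\ell$ and $H\gg L/\ell^{12}$, Equation (\ref{eqn: upper}) yields
\[
\|F\|_1\gg\frac{JH}{\ell^4}\gg\frac{L^2}{\ell^{17}},
\]
which is the assertion of the theorem. \qed

\end{document}
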